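# Sharp moderate deviations for the energy of a charged polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the logarithmic asymptotics, with exact constants, of both tails of the energy

$$H_n=\sum_{1\le j<k\le n}\omega_j\omega_k1_{\{S_j=S_k\}}$$

of a randomly charged polymer in every dimension. The results start at the central limit scale. They cover $\mathbb P\{H_n\ge x_n\}$ for $x_n=o(n^2)$, and $\mathbb P\{H_n\le-x_n\}$ for $\limsup x_n/n<1/2$, including all crossovers between regimes. As a consequence we obtain the exact range of validity of each of X. Chen's moderate deviation formulas. The main tool is a two-sided estimate for a truncated self-intersection local time, which separates its mean from the contribution of a folded part of the walk.

## 1. Introduction

In the model of Kantor and Kardar [14], a polymer is a lattice path $\{S_1,\dots,S_n\}$ whose $k$th monomer carries a random charge $\omega_k$. Two monomers interact when they occupy the same site, and the total energy is $H_n$.

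Our assumptions are those of Chen [7]. The walk $\{S_k\}$ on $\mathbb Z^d$ is symmetric, has finite covariance matrix $\Gamma$ (variance $\sigma^2$ if $d=1$), and is not supported by a proper subgroup. The charges are i.i.d., symmetric and independent of the walk, with $\mathbb E\omega_1^2=1$ and $\mathbb Ee^{\lambda_0\omega_1^2}<\infty$ for some $\lambda_0>0$. Write

$$M(s)=\mathbb Ee^{s\omega_1},\qquad Q_n=\sum_{1\le j<k\le n}1_{\{S_j=S_k\}},\qquad v_n=\mathbb EH_n^2=\mathbb EQ_n .$$

Then $v_n\asymp n^{3/2}$ for $d=1$, $v_n\sim n\log n/(2\pi\sqrt{\det\Gamma})$ for $d=2$, and $v_n\sim\gamma n$ for $d\ge3$, where $\gamma=\sum_{k\ge1}\mathbb P\{S_k=0\}$.

Chen [7] proved that for $\lambda>0$ and $b_n\to\infty$,

$$b_n^{-1}\log\mathbb P\{\pm H_n\ge\lambda(nb_n)^{3/4}\}\to-\tfrac12\sigma^{2/3}(3\lambda)^{4/3}\qquad(d=1),\tag{1.1}$$

$$b_n^{-1}\log\mathbb P\{\pm H_n\ge\lambda\sqrt{nb_n\log n}\}\to-\pi\sqrt{\det\Gamma}\,\lambda^2\qquad(d=2),\tag{1.2}$$

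$$b_n^{-1}\log\mathbb P\{\pm H_n\ge\lambda\sqrt{nb_n}\}\to-\lambda^2/(2\gamma)\qquad(d\ge3),\tag{1.3}$$

provided that $b_n$ is $o(n^{1/7})$, $o(\log n)$ and $o((n/\log n)^{1/4})$, respectively. In [1, 2], formula (1.3) is quoted up to $b_n=n^{1/3-\varepsilon}$.

Asselah studied larger deviations for the lazy simple walk in $d\ge3$, allowing heavier tails for the charges than we do. For unimodal charges and $n^{2/3+\varepsilon}\le x_n\le n^{2-\varepsilon}$, he showed in [1] that $x_n^{-1/2}\log\mathbb P\{H_n\ge x_n\}$ converges. He identified the limit when $\log M(\sqrt s)$ is convex. For the lower tail beyond the Gaussian range, [2] gives the exponent up to constant factors in $d=3$, and up to a factor $n^\varepsilon$ in $d\ge4$. We also mention [8, 13] for limit theorems and strong approximations, and [4, 6] for the annealed Gibbs measure.

To state our results, put

$$\phi(u)=\tfrac12\big(u-\log(1+u)\big),\qquad \mathcal E(g)=\tfrac12\int_{\mathbb R^d}\langle\nabla g,\Gamma\nabla g\rangle,\qquad \mathcal C_g(y)=\sup_{\lambda\ge0}\Big\{\lambda y-\int\phi(\lambda g^2)\Big\}.$$

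Throughout, $g$ ranges over $H^1(\mathbb R^d)$. For $d\le4$, let $\kappa$ be the best constant in the Gagliardo–Nirenberg–Sobolev inequality

$$\tfrac12\int g^4\le\kappa\,\mathcal E(g)^{d/2}\|g\|_2^{4-d}.\tag{1.4}$$

For $d=1$ its classical value is $\kappa=1/(\sqrt6\sigma)$. For $d\ge5$, let $\chi=\inf_g\{\mathcal E(g)+\mathcal C_g(1)\}$. Define

$$J_n(x)=\begin{cases}\displaystyle\min_{t\ge0}\Big\{t+\frac{x^2}{2(v_n+\kappa n^{2-d/2}t^{d/2})}\Big\},&d\le4,\\[3mm]\displaystyle\min_{0\le y\le x}\Big\{\frac{(x-y)^2}{2v_n}+\chi y^{d/(d+2)}\Big\},&d\ge5.\end{cases}$$

Our first result concerns the lower tail.

**Theorem 1.1.** *Let $d\ge1$ and $x_n/\sqrt{v_n}\to\infty$. If $x_n=o(n)$, then*

$$\log\mathbb P\{H_n\le-x_n\}\sim-J_n(x_n).\tag{1.5}$$

*If $x_n/n\to y\in(0,1/2)$, then*

$$\log\mathbb P\{H_n\le-x_n\}\sim-I_-(y)\,n^{d/(d+2)},\qquad I_-(y)=\inf_{\|g\|_2\le1}\{\mathcal E(g)+\mathcal C_g(y)\}.\tag{1.6}$$

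The upper tail involves one more constant. Let $P$ be the transition operator of the walk and $\mathcal D(h)=\langle h,(I-P)h\rangle$. For $d\ge3$, let $\rho$ be the supremum of those $a$ for which

$$\sum_{z\in\mathbb Z^d}\Big(1-\frac1{M(f(z))}\Big)h^2(z)\le\mathcal D(h)\tag{1.7}$$

holds for all finitely supported $f,h$ with $\|f\|_2\le a$. Set

$$\rho_n=\rho\quad(d\ge3),\qquad\rho_n=\Big(\frac{4\pi\sqrt{\det\Gamma}}{\log(n/\sqrt{x_n})}\Big)^{1/2}\quad(d=2).$$

**Theorem 1.2.** *Let $x_n/\sqrt{v_n}\to\infty$ and $x_n=o(n^2)$. For $d\ge2$,*

$$\log\mathbb P\{H_n\ge x_n\}\sim-\min_{0\le y\le x_n}\big\{J_n(x_n-y)+\rho_n\sqrt{2y}\big\}.\tag{1.8}$$

*For $d=1$, $\log\mathbb P\{H_n\ge x_n\}\sim-J_n(x_n)$ if $x_n=o(n)$. If $d=1$ and $n/x_n\to\beta\in[0,\infty)$, then*

$$\log\mathbb P\{H_n\ge x_n\}\sim-I_+(\beta)\,(x_n^2/n)^{1/3},\tag{1.9}$$

*where*

$$I_+(\beta)=\inf_{\|g\|_2\le1}\Big\{\mathcal E(g)+\sup_{0\le s<\|g\|_\infty^{-2}}\Big[s-\beta\int\phi(-sg^2)\Big]\Big\},\qquad I_+(0)=\tfrac32\sigma^{2/3}.$$

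The constants $\chi,\rho,I_-(y),I_+(\beta)$ are positive and finite. For the simple and lazy simple walks, $\rho$ is the positive root of $M(\rho)=1+1/\gamma$ (Lemma 6.1). This is Asselah's formula without his convexity hypothesis, so it also applies to $\pm1$ charges.

The function $J_n$ has a single crossover, at the scale

$$x_n^*=n^{3/4},\quad\sqrt n\log n,\quad n^{2/3},\quad n^{(d+2)/(d+4)}\qquad\text{for } d=1,\ d=2,\ d=3,\ d\ge4 .$$

If $x\ll x_n^*$, then $J_n(x)\sim x^2/(2v_n)$. If $x\gg x_n^*$, then

$$J_n(x)\sim\frac{d+2}d\Big(\frac{d\,x^2}{4\kappa n^{2-d/2}}\Big)^{2/(d+2)}\quad(d\le4),\qquad J_n(x)\sim\chi x^{d/(d+2)}\quad(d\ge5).\tag{1.10}$$

At all scales, $J_n(x)$ has the order of the smaller of $x^2/v_n$ and the expression in (1.10). Also $J_n(x)\le J_n(\lambda x)\le\lambda^2J_n(x)$ for $\lambda\ge1$.

The minimum in (1.8) has its crossover at $n/\log n$ for $d=2$ and at $n^{2/3}$ for $d\ge3$. It is asymptotic to $J_n(x_n)$ below that scale and to $\rho_n\sqrt{2x_n}$ above it. These facts lead to the following.

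**Theorem 1.3.** *Let $b_n\to\infty$ with $b_n=o(n)$, and fix a sign. The relevant formula among (1.1)–(1.3) holds for every $\lambda>0$ if and only if $b_n$ satisfies the condition below.*

| Dimension | $+H_n$ | $-H_n$ |
|---|---|---|
| $d=1$ | $b_n=o(n^{1/3})$ | $b_n=o(n^{1/3})$ |
| $d=2$ | $b_n=o(\log n)$ | $b_n=o(\log n)$ |
| $d=3$ | $b_n=o(n^{1/3})$ | $b_n=o(n^{1/3})$ |
| $d\ge4$ | $b_n=o(n^{1/3})$ | $b_n=o(n^{d/(d+4)})$ |

We do not treat upper deviations of order $n^2$ or more, or lower deviations with $x_n\ge(1/2-o(1))n$.

Three mechanisms explain the formulas. The charges can deviate along a typical path, with variance $v_n$. The walk can fold so that its local times follow a profile $g^2$, at cost $\mathcal E(g)$. For the upper tail, a few sites can also collect a large charge. Theorems 1.1 and 1.2 say that these costs add. Folding and the piling of charge were identified for $d\ge3$ in [1, 2]. The planar crossover at $\sqrt n\log n$ has an analogue for random walk in random scenery [11].

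As in [7], we first condition on the walk. This reduces the problem to a functional $\Phi$ that is quadratic in small local times and linear in large ones. We expand $\Phi$ over time blocks, in the spirit of [3]. Intersections inside blocks produce the term $v_n$. Intersections with the past are additive functionals of a predictable potential, and we show that this potential can be averaged over a partition with few cubes. For $d\ge4$ the partition is adaptive, as in Birman and Solomyak [5]. The projection onto a torus and the exponential martingale in Section 3 come from Donsker and Varadhan [9, 10].

Section 2 collects preliminary estimates. Sections 3 and 4 give upper and lower bounds for $\Phi$. Theorem 1.1 is proved in Section 5, and Theorems 1.2 and 1.3 in Section 6.

## 2. Preliminary estimates

We usually omit the index $n$, and we pass to subsequences freely. Given a speed $b\to\infty$, a sequence of events is *negligible* if $b^{-1}\log\mathbb P\to-\infty$. If $\{Y>\varepsilon b\}$ is negligible for each $\varepsilon>0$, then letting $\varepsilon\to0$ slowly shows that $Y\le o(b)$ outside a negligible event. Error terms are uniform over the paths in the event under consideration. The symbols $\mathbb P^\omega,\mathbb E^\omega$ refer to the charges alone.

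Let $l(n,z)=\sum_{k=1}^n1_{\{S_k=z\}}$ and $q(z)=\sum_{k=1}^n\omega_k1_{\{S_k=z\}}$. Put

$$\Omega_l=\sum_{j\le l}\omega_j,\qquad X_l=\tfrac12\Big(\Omega_l^2-\sum_{j\le l}\omega_j^2\Big).$$

Given the walk, the sites contribute independently to $H_n$. The contribution of $z$ has the law of $X_{l(n,z)}$ and is at most $q(z)^2/2$. Define

$$F_\theta(l)=\sum_{j=0}^{l-1}\theta\phi'(\theta j),\qquad\Phi(\theta)=\sum_zF_\theta(l(n,z)).$$

Since $\phi'(u)=u/(2(1+u))$, the function $F_\theta$ is superadditive, and

$$F_\theta(l)\le\phi(\theta l)\le F_\theta(l)+\theta^2l/2,\tag{2.1}$$

$$\frac{\theta^2}{2(1+\theta(l+k))^2}\binom k2\le F_\theta(l+k)-F_\theta(l)-k\theta\phi'(\theta l)\le\frac{\theta^2}2\binom k2 .\tag{2.2}$$

**Lemma 2.1.**

(i) *As $\theta\downarrow0$, $\log\mathbb Ee^{-\theta X_l}=(1+o(1))F_\theta(l)$ uniformly in $l$.*

(ii) *If $\theta l\to0$, the same holds for $\log\mathbb Ee^{\theta X_l}$.*

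(iii) *There is $c>0$ such that any finite sum of independent variables distributed as $X_{l_1},X_{l_2},\dots$ is nonnegative with probability at least $c$.*

(iv) *If $l\ll y\ll l^2$, then $\log\mathbb P\{X_l\ge y\}\ge-(1+o(1))y/l$.*

**Proof.** We have $\mathbb EX_l=0$. By [7, Lemma 2.1], $\mathbb EX_l^2=\binom l2$ and $\mathbb E|X_l|^k\le k!(Cl)^k$. Taylor expansion gives (i) and (ii) when $\theta l\to0$.

If $\theta l\to u\in(0,\infty)$, then $\theta X_l$ converges in law to $u(\xi^2-1)/2$, with $\xi$ standard normal. The bound $-2X_l\le\sum_{j\le l}\omega_j^2$ gives uniform integrability, so $\mathbb Ee^{-\theta X_l}\to e^{\phi(u)}$. If $\theta l\to\infty$, the same bound gives $\log\mathbb Ee^{-\theta X_l}\le(1+o(1))\theta l/2$. The reverse inequality holds because $\mathbb P\{X_l\le-(1-\varepsilon)l/2\}$ stays bounded away from zero. This proves (i).

A sum $Y$ as in (iii) is centered and satisfies $\mathbb EY^4\le C(\mathbb EY^2)^2$, which implies (iii). For (iv), use

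$$\mathbb P\{X_l\ge y\}\ge\mathbb P\{\Omega_l^2\ge2y+2l\}-e^{-cl}$$

and the classical moderate deviations for $\Omega_l$. □

For a function $\Psi$ on $[0,\infty)$, write $\Psi^*(x)=\sup_{\lambda\ge0}\{\lambda x-\Psi(\lambda)\}$.

**Lemma 2.2.** *Let $\theta\to0$, $b=\theta x\to\infty$ and $\varepsilon>0$. Fix a sequence of paths and of functions $\Psi$ such that $\Phi(\theta)=O(b)$, $\Psi^*((1+\varepsilon)x)=O(b)$, and $\Phi(s\theta)\ge\Psi(s\theta)-o(b)$ for each $s>0$. Then*

$$\log\mathbb P^\omega\{H_n\le-x\}\ge-\Psi^*((1+\varepsilon)x)-o(b).$$

*The same bound holds for $\mathbb P^\omega\{H_n\ge x\}$ if $\sum_z\theta l(n,z)1_{\{\theta l(n,z)>\eta\}}=o(b)$ for some $\eta\to0$.*

**Proof.** Termwise, $0\le\partial_s^2\Phi(s\theta)\le2\Phi(s\theta)/s^2$ and $\Phi(s\theta)\le\max(1,s^2)\Phi(\theta)$. So along a subsequence $\Phi(s\theta)/b$ converges to a convex function $\psi(s)$, continuously differentiable on $(0,\infty)$. Moreover

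$$\psi^*(1+\varepsilon)\le\liminf b^{-1}\Psi^*((1+\varepsilon)x)<\infty .$$

Tilt the charges by $e^{-s\theta H_n}$. By Lemma 2.1(i), $-H_n/x\to\psi'(s)$ in probability under the tilted law. Hence, whenever $\psi'(s)>1$,

$$\liminf b^{-1}\log\mathbb P^\omega\{H_n\le-x\}\ge-(s\psi'(s)-\psi(s))=-\psi^*(\psi'(s)).$$

Finiteness of $\psi^*(1+\varepsilon)$ forces $\sup\psi'\ge1+\varepsilon$. Either some $s$ has $\psi'(s)\in(1,1+\varepsilon]$, or $\psi'>1$ everywhere and we let $s\downarrow0$. Both cases give the first claim.

For the second, apply this argument with Lemma 2.1(ii) to the sites with $\theta l(n,z)\le\eta$, and apply Lemma 2.1(iii) to the others. □

Let $p_j(z)=\mathbb P\{S_j=z\}$ and $G_k=\sum_{0\le j\le k}p_j(0)$, so that $v_k\asymp kG_k$ for large $k$. The characteristic function $\hat p$ of a step satisfies $1-\hat p(\xi)\ge c|\xi|^2$ on $[-\pi,\pi]^d$, and $1-\hat p(\xi)\sim\frac12\langle\xi,\Gamma\xi\rangle$ at $0$. It equals $-1$ at no more than one point $\xi_0$ modulo $2\pi$, and then $\hat p(\xi_0+\xi)=-\hat p(\xi)$. Fourier inversion therefore gives

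$$\|p_j\|_\infty\le Cj^{-d/2},\qquad|(p_j+p_{j+1})(z)-(p_j+p_{j+1})(z')|\le C|z-z'|j^{-(d+1)/2}.\tag{2.3}$$

The same bounds hold on the discrete torus of side $L$ for $j\le L^2$.

The next lemma is a standard variant of Khas'minskii's lemma, valid on $\mathbb Z^d$ and on a torus.

**Lemma 2.3.** *Let $A_k=\sum_{j=1}^kW(S_j)$. Suppose that $\|W\|_\infty\le a$ and $\mathbb E_z|A_k|\le a$ for all $z$ and all $k\le m$. Then, with a universal $c_0>0$,*

$$\mathbb E_z\exp\{c_0|A_k|/a\}\le2^{\lceil k/m\rceil}\qquad\text{for all }z,k .$$

**Proof.** Stop at the first time that $|A_k|\ge8a$. The rest of the sum up to time $m$ is at most $2a$ in absolute value with probability at least $1/2$. So

$$\mathbb P_z\{\max_{k\le m}|A_k|\ge8a\}\le2\,\mathbb P_z\{|A_m|\ge6a\}\le1/3 .$$

By the strong Markov property, $\mathbb P_z\{\max_{k\le m}|A_k|\ge9ja\}\le3^{-j}$. This proves the claim for $k\le m$, and the Markov property extends it to all $k$. □

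To check the hypothesis we will use the following consequence of expanding the square. For $k\le m$,

$$\mathbb E_zA_k^2\le2\Big(\sup_{z'}\mathbb E_{z'}\sum_{j=1}^m|W(S_j)|\Big)\Big(\|W\|_\infty+\sup_{z',\,k'\le m}|\mathbb E_{z'}A_{k'}|\Big).\tag{2.4}$$

## 3. Upper bounds for the truncated self-intersection local time

Call $(x,b)$ *admissible* if $b\to\infty$, $b=o(n)$ and $b=O(J_n(x))$. Put $\theta=b/x$ and $R=\sqrt{n/b}$. The last condition says that

$$\theta^2v_n=O(b),\qquad\theta^2bR^{4-d}=O(1)\ \ (d\le4),\qquad\theta b^{2/d}=O(1)\ \ (d\ge4).\tag{3.1}$$

In particular $\theta=O(1/R)$. For fixed $s>0$, the pair $(x/s,b)$ is also admissible. Define

$$\Psi_g(\lambda)=\frac{\lambda^2}2v_n+\int\phi(\lambda g^2).$$

Then

$$\|g\|_2^2\le n,\quad\mathcal E(g)=O(b)\qquad\Longrightarrow\qquad\Psi_g(s\theta)=O(b).\tag{3.2}$$

For $d\le4$ this follows from $\phi(u)\le u^2/4$ and (1.4). For $d\ge5$ it follows from $\phi(u)\le Cu^{d/(d-2)}$ and Sobolev's inequality.

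Set

$$\delta=1/\log\min(b,R),\qquad m=\lfloor\delta R^2\rfloor,\qquad\zeta^2=\max(\theta,R^{-2})/\delta,$$

so that $\delta,\zeta\to0$ and $m\to\infty$. Let $\mathbb T$ be the discrete torus whose side $L$ is the power of two in $[R/\delta,2R/\delta)$. Let $\ell$ be the local time up to time $n$ of the walk projected onto $\mathbb T$. In upper bounds we start the walk uniformly in a fundamental cube, which does not change the law of $H_n$ or $\Phi$.

For $h:\mathbb T\to\mathbb R$, write $h=h_0+h_1$, where $h_0$ consists of the Fourier modes with $|\xi|\le\zeta$. Then $\mathcal D(h)=\mathcal D(h_0)+\mathcal D(h_1)$. A uniformly bounded sequence of functions $U:\mathbb T\to[0,\infty)$ is *subcritical* if, for some $\varepsilon_0\in(0,1)$ and uniformly in $h$,

$$\sum_{\mathbb T}(1-e^{-U})h^2\le(1-\varepsilon_0)\mathcal D(h_1)+o(1)\big(\mathcal D(h)+R^{-2}\|h\|_2^2\big).\tag{3.3}$$

For the lower tail only $U=0$ is needed.

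**Proposition 3.1.** *Let $(x,b)$ be admissible, let $t>0$, and let $\mathcal S\subset(0,\infty)$ be finite. The path space can be divided into a negligible event and $e^{o(b)}$ further events, called types, with the following property. If $\tau$ is a type, $U$ is subcritical and*

$$Z:=\mathbb E\big[e^{\langle U,\ell\rangle};\tau\big]\ge e^{-tb},$$

*then there is $g$ with $\|g\|_2^2\le n$ such that*

$$\log Z\le-\mathcal E(g)+o(b),\qquad\Phi(s\theta)\le\Psi_g(s\theta)+o(b)\quad\text{on }\tau\text{ for }s\in\mathcal S.$$

Taking $U=0$ and using (3.2), we obtain in particular

$$\lim_{A\to\infty}\limsup_{n\to\infty}b^{-1}\log\mathbb P\{\Phi(\theta)>Ab\}=-\infty.\tag{3.4}$$

Divide time into blocks $(n_{i-1},n_i]$, $1\le i\le N$, all of length $m$ except for a possibly shorter last one. Then $N\le Cb/\delta$. Let $Y_j$ be the number of returns to $S_j$ after time $j$ within the same block, and let $Q^{(i)}$ be the sum of the $Y_j$ over block $i$. Clearly $\sum_i\mathbb EQ^{(i)}\le v_n$.

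**Lemma 3.1.** *Suppose that $0\le\xi_i\le Q^{(i)}$ and that $\xi_i$ depends only on the increments in block $i$. Then $\theta^2\sum_i(\xi_i-\mathbb E\xi_i)=o(b)$ outside a negligible event.*

**Proof.** Lemma 2.3 with $W=1_{\{0\}}$ gives $\mathbb Ee^{c_0Y_j/G_m}\le2$. By Jensen's inequality, $\mathbb E\exp\{c_0Q^{(i)}/(mG_m)\}\le2$. Also $\theta^2mG_m\le C\theta^2v_nm/n\le C\delta$. Hence for each fixed real $\lambda$ and large $n$,

$$\log\mathbb E\exp\Big\{\lambda\theta^2\sum_i(\xi_i-\mathbb E\xi_i)\Big\}\le CN\lambda^2\delta^2=o(b).$$

Chebyshev's inequality finishes the proof. □

We next introduce the partitions. Let $\nu=1/(2d)$ for $d\le3$ and $\nu=2$ for $d\ge4$, and put $r_0=\max(1,Rb^{-\nu})$. Fix a constant $C_1$. Given a partition $\mathcal P$ of $\mathbb T$ into dyadic cubes, a bar denotes averaging over its cubes. Call $V$ *$\mathcal P$-regular* if

$$0\le V\le\theta,\qquad\|V\|_2^2\le C_1\theta^2b,\tag{3.5}$$

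and $\sum_BV^2\le\theta^2\sqrt b$ for every $B\in\mathcal P$ of side larger than $r_0$.

For $d\le3$ we use a single partition, obtained by subdividing until the side is at most $r_0$. It has $O(\sqrt b\log^db)$ cubes.

For $d\ge4$ we use all dyadic partitions with at most $b^{2/3}$ cubes. Counting trees shows that there are $e^{O(b^{2/3})}$ of them. Every $V$ satisfying (3.5) is regular for one of these. Indeed, subdivide a cube whenever it violates regularity. There are $O(\log b)$ generations, and at most $C_1\sqrt b$ cubes are subdivided in each.

**Lemma 3.2.** *If $V$ is $\mathcal P$-regular, then $W=V-\bar V$ satisfies the hypothesis of Lemma 2.3 with $a=Cb^{-c}$, where $c=c(d)>0$.*

**Proof.** Put $\alpha=b^{-1/(8d)}$ and $j_0=R^2b^{-\nu}$. By (2.3),

$$P^j|W|\le C\theta\min(1,\sqrt b\,j^{-d/4}),\qquad j\le R^2 .$$

For $j_0\le j\le R^2$, let $\pi=(p_j+p_{j+1})(\cdot-z)$. We split $\langle\pi,W\rangle$ over three classes of cubes.

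- On cubes of side at most $\alpha\sqrt j$, replace $\pi$ by $\pi-\bar\pi$. There $|\pi-\bar\pi|\le C\alpha j^{-d/2}$, and $\|\pi-\bar\pi\|_1\le4$. So its squared $\ell^2$ norm on these cubes is at most $C\alpha j^{-d/2}$.
- At most $C\alpha^{-2d}$ larger cubes come within distance $\sqrt j/\alpha$ of $z$. Since $\alpha\sqrt j\ge Rb^{-\nu}$, each of them has side larger than $r_0$ or is a single site, where $W=0$. The sum of $W^2$ over them is at most $C\alpha^{-2d}\theta^2\sqrt b\le C\alpha\theta^2b$.
- On the remaining cubes $\pi$ has mass at most $C\alpha^2$, by Chebyshev's inequality. Its squared $\ell^2$ norm there is at most $C\alpha^2j^{-d/2}$.

The Cauchy–Schwarz inequality now gives $|\langle\pi,W\rangle|\le C\theta\min(1,\sqrt{\alpha b}\,j^{-d/4})$. Write

$$\Sigma(u,k)=\theta\sum_{1\le j\le k}\min(1,u\sqrt b\,j^{-d/4}).$$

Grouping consecutive times in pairs, we get from (2.4)

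$$\mathbb E_zA_k^2\le C\,\Sigma(1,R^2)\big[\theta+\Sigma(1,j_0)+\Sigma(\sqrt\alpha,R^2)\big].$$

For $d\le3$, (3.1) gives $\Sigma(u,k)\le Cu(k/R^2)^{1-d/4}$ and $\theta\le Cb^{-1/2}$. For $d\ge4$, the inequality $\min(1,w)\le w^{4/d}$ gives

$$\Sigma(u,k)\le Cu^{4/d}\theta b^{2/d}\log(k+1).$$

If $R\le b$, then $j_0\le1$, $\theta\le Cb^{-2/d}$ and $\Sigma(u,R^2)\le Cu^{4/d}\log b$. If $R>b$, then $\theta\le C/R$ gives $\Sigma(1,R^2)\le Cb^{-1/2}\log b$. In every case $\mathbb E_zA_k^2$ and $\|W\|_\infty$ are bounded by a negative power of $b$. □

Let $\ell_i$ be the local time on $\mathbb T$ at time $n_i$, and let $\Delta_i=\ell_i-\ell_{i-1}$. Define

$$V_i(z)=\max_{z'\equiv z\ (\mathrm{mod}\ L)}\theta\phi'(\theta l(n_i,z')),\qquad z\in\mathbb T.$$

Outside a negligible event, simultaneously for all our partitions,

$$\sum_i1_{\{V_{i-1}\text{ is }\mathcal P\text{-regular}\}}\big|\langle V_{i-1}-\bar V_{i-1},\Delta_i\rangle\big|=o(b).\tag{3.6}$$

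Indeed, $V_{i-1}$ is known at time $n_{i-1}$. By Lemmas 2.3 and 3.2 and successive conditioning, for fixed $\mathcal P$ the sum exceeds $\varepsilon b$ with probability at most $2^N\exp\{-\varepsilon b^{1+c}/C\}$. Here $N\le Cb\log b$.

**Proof of Proposition 3.1.** *Step 1: the types.* Fix a large constant $A$, and first take $s=1$. Let $\Phi_i$ be the value of $\Phi(\theta)$ at time $n_i$. Let $i_*$ be the first $i$ with $\Phi_i>Ab$, or $N$ if there is none.

By (2.1) and $(\phi')^2\le C\phi$, the function $V_{i_*-1}$ satisfies (3.5) for a suitable $C_1=C_1(A)$. Choose $\mathcal P$ for which it is regular. All earlier $V_i$ are smaller, so they are regular too. By (2.2),

$$\Phi_i-\Phi_{i-1}\le\langle V_{i-1},\Delta_i\rangle+\theta^2Q^{(i)}/2 .$$

Since $\phi'$ is increasing and concave, $\bar V_{i-1}\le\theta\phi'(\theta\bar\ell_{i-1})$. Convexity of $\phi$ then gives

$$\langle\bar V_{i-1},\Delta_i\rangle\le\sum_{\mathbb T}\big[\phi(\theta\bar\ell_i)-\phi(\theta\bar\ell_{i-1})\big].$$

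Sum over $i\le i_*$ and use Lemma 3.1 and (3.6). Outside a negligible event,

$$\min(\Phi(\theta),Ab)\le\theta^2v_n/2+\sum_{\mathbb T}\phi(\theta\bar\ell)+o(b).$$

Do this for each $s\in\mathcal S$, with $s\theta$ in place of $\theta$. The type of a path records, for each $s$, the partition and the integers

$$k_B=\Big\lfloor\min\Big(Ab,\sum_B\phi(s\theta\bar\ell)\Big)\Big\rfloor,\qquad B\in\mathcal P .$$

There are $e^{O(b^{2/3}\log b)}$ types. The condition $\sum_B\phi(s\theta\bar\ell)\ge k_B$ is a lower bound on $\sum_B\ell$, so it is preserved under convex combinations. Let $\mu$ be any convex combination of the fields $\ell$ of paths in a type $\tau$. By Jensen's inequality,

$$\min(\Phi(s\theta),Ab)\le s^2\theta^2v_n/2+\sum_{\mathbb T}\phi(s\theta\mu)+o(b)\quad\text{on }\tau.\tag{3.7}$$

*Step 2: the cost of a type.* Let $\mu$ be the mean of $\ell$ under the probability measure $Z^{-1}e^{\langle U,\ell\rangle}1_\tau\,d\mathbb P$. Put

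$$h=e^{U/2}\big(\mu+n/(bL^d)\big)^{1/2},$$

and let $\operatorname{av}h$ be its average over $\mathbb T$. The variable

$$\frac{Ph(S_0)}{\operatorname{av}h}\prod_{k=1}^n\frac{h(S_k)}{Ph(S_{k-1})}=\frac{Ph(S_n)}{\operatorname{av}h}\prod_{k=1}^n\frac{h(S_k)}{Ph(S_k)}$$

has mean one, and $\operatorname{av}h/\min h\le C\sqrt b$. Restricting to $\tau$ and applying Jensen's inequality yields

$$\log Z\le\sum_{\mathbb T}\mu\log(e^UPh/h)+O(\log b).$$

Since $\sum_{\mathbb T}\log(e^UPh/h)\ge0$, we may add the constant $n/(bL^d)$ to $\mu$, turning it into $e^{-U}h^2$. Then $\log w\le w-1$ gives

$$\log Z\le-\mathcal D(h)+\sum_{\mathbb T}(1-e^{-U})h^2+O(\log b).$$

Moreover $\|h\|_2^2=n+n/b+\sum(1-e^{-U})h^2$. Together with (3.3) and $Z\ge e^{-tb}$, these relations imply

$$\mathcal D(h)=O(b),\qquad\|h\|_2^2\le(1+o(1))n,\qquad\log Z\le-\mathcal D(h_0)+o(b).\tag{3.8}$$

*Step 3: passage to $\mathbb R^d$.* Let $\tilde g$ be the trigonometric polynomial on $(\mathbb R/L\mathbb Z)^d$ given by the Fourier series of $h_0$. Since $\zeta\to0$, Parseval's identity gives

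$$\mathcal E(\tilde g)=(1+o(1))\mathcal D(h_0),\qquad\|\tilde g\|_2\le\|h\|_2,\qquad\theta\|\tilde g-h(\lfloor\cdot\rfloor)\|_2^2\le C\theta b/\zeta^2=o(b).$$

The function $w\mapsto\sqrt{\phi(w^2)}$ is Lipschitz, and $\mu\le h^2$. Therefore

$$\Big(\sum_{\mathbb T}\phi(s\theta\mu)\Big)^{1/2}\le\Big(\int\phi(s\theta\tilde g^2)\Big)^{1/2}+o(\sqrt b).$$

By averaging over translations, choose a fundamental cube whose boundary layer of width $\sqrt\delta L$ carries a fraction $O(\sqrt\delta)$ of the last integral, for every $s\in\mathcal S$. Multiply $\tilde g$ by a Lipschitz cutoff that falls from $1$ to $0$ across this layer. This increases $\mathcal E^{1/2}$ by at most $C\sqrt n/(\sqrt\delta L)=o(\sqrt b)$.

After a further multiplication by $1-o(1)$, we obtain $g\in H^1(\mathbb R^d)$ with $\|g\|_2^2\le n$ and $\mathcal E(g)\le\mathcal D(h_0)+o(b)\le(t+o(1))b$. In view of (3.2), it satisfies

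$$\sum_{\mathbb T}\phi(s\theta\mu)\le\int\phi(s\theta g^2)+o(b).$$

Finally, (3.2) bounds $\Psi_g(s\theta)/b$ independently of $A$. If $A$ exceeds this bound, the truncation in (3.7) can be removed. □

## 4. Lower bounds for the truncated self-intersection local time

**Lemma 4.1.** *Let $g\in C_c^\infty$ with $\|g\|_2=1$, and let $r\to\infty$ and $T/r^2\to\infty$. There are events of probability at least $\exp\{-(T/r^2)(\mathcal E(g)+o(1))\}$ on which $\max_{k\le T}|S_k|\le Cr$ and $T^{-1}\sum_{k\le T}\delta_{S_k/r}$ converges to $g^2(u)\,du$ in the bounded Lipschitz distance.*

**Proof.** Let $D$ be an open cube containing $0$ and the support of $g$. We use the classical lower bound of Donsker–Varadhan and Gärtner [9, 12]. It states that Brownian motion with covariance $\Gamma$, started at $0$, has probability at least $e^{-t(\mathcal E(g)+o(1))}$ to stay in $D$ up to time $t$ with normalized occupation measure in a given weak neighborhood of $g^2$.

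Fix a small $\varepsilon$ and then a large $t$. Translate the path and use the last unit of time to return near the origin. From any point of $\{|u|\le\varepsilon\}$, with probability greater than $e^{-t(\mathcal E(g)+\varepsilon)}$, Brownian motion then stays in the open unit neighborhood of $D$, has occupation measure at distance less than $3\varepsilon$ from $g^2$, and ends in $\{|u|<\varepsilon\}$.

This event is open. By Donsker's theorem the same bound holds for $\lfloor tr^2\rfloor$ steps of the rescaled walk, uniformly in the starting point. Concatenate such pieces, use the convexity of balls, and let $\varepsilon\to0$ slowly. □

**Proposition 4.1.** *Let $(x,b)$ be admissible. Let $g_n=0$ and $T=0$, or let $g_n=(T/r^d)^{1/2}g(\cdot/r)$ with $g$ as in Lemma 4.1 and*

$$T\le n,\qquad r\to\infty,\qquad T/r^2\asymp b,\qquad\theta T/r^d=O(1).$$

*Assume one of the following:*

(a) $\theta^2v_n=o(b)$;

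(b) $x=o(n)$ *and* $T=o(n)$;

(c) $x=o(n)$, $d\le3$ *and* $T=n$.

*Then there are events of probability at least $e^{-\mathcal E(g_n)-o(b)}$ on which $\Phi(\theta)=O(b)$ and*

$$\Phi(s\theta)\ge\Psi_{g_n}(s\theta)-o(b)\qquad\text{for each }s>0 .$$

**Proof.** Start with the event of Lemma 4.1 (the whole space if $g_n=0$). By (3.4) we may intersect it with $\{\Phi(\theta)\le Ab\}$. We treat $s=1$. The same argument applies to any fixed $s$, and a diagonal argument over rational $s$ then gives the statement.

Let $a=\theta T/r^d$. By convexity,

$$\phi(\theta l(T,z))\ge\phi(\theta g_n^2(z))+\theta\phi'(\theta g_n^2(z))\big(l(T,z)-g_n^2(z)\big).$$

The functions $\phi'(ag^2)/a$ are uniformly bounded and uniformly Lipschitz. So the last terms sum to $o(a^2r^d)$, and $a^2r^d\asymp\int\phi(\theta g_n^2)=O(b)$. By (2.1),

$$\sum_zF_\theta(l(T,z))\ge\int\phi(\theta g_n^2)-\theta^2T/2-o(b).\tag{4.1}$$

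This settles case (a).

Suppose now that $x=o(n)$. We claim that on $\{\Phi(\theta)\le Ab\}$, outside a negligible event,

$$\Phi(\theta)\ge\frac{\theta^2v_n}2+\sum_i\sum_z\theta\phi'(\theta l(n_{i-1},z))\big(l(n_i,z)-l(n_{i-1},z)\big)-o(b).\tag{4.2}$$

Call $z$ *light* if $\theta l(n,z)\le\eta$, where $\eta=\sqrt{x/n}$. By (2.1), the time spent at the other sites is at most $Cb/(\eta\theta)=o(n)$. By (2.2), $\Phi(\theta)$ exceeds the double sum in (4.2) by at least

$$\frac{\theta^2}{2(1+\eta)^2}\sum_{j:\,S_j\text{ light}}Y_j\ \ge\ \frac{\theta^2}{2(1+\eta)^2}\Big(\sum_j\min(Y_j,KG_m)-KG_m\,o(n)\Big).$$

Let $K\to\infty$ slowly. Lemma 3.1, the exponential tail of $Y_j/G_m$ and the bound $\theta^2nG_m=O(b)$ show that the right side is $\frac12\theta^2\sum_i\mathbb EQ^{(i)}-o(b)$.

It remains to check that $\theta^2(v_n-\sum_i\mathbb EQ^{(i)})=o(b)$. For $d=1$, (3.1) gives $\theta^2v_n=O(\sqrt b)$. For $d=2$, the difference is $O(n\log(n/m))=O(n\log b)$, while $\theta^2n=O(1)$. For $d\ge3$, the difference is $o(n)$. This proves (4.2).

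In case (b), apply (3.4) and (4.2) to the last $n-\lfloor T\rfloor$ steps, discarding the double sum. Adding (4.1) and using superadditivity of $F_\theta$ gives the result.

In case (c) we have $r\asymp R=o(L)$, so the projection onto $\mathbb T$ is injective on the range. The double sum in (4.2) is then $\sum_i\langle V_{i-1},\Delta_i\rangle$, and (3.6) applies with the single partition used for $d\le3$. Let primes denote restriction to the light sites. Since $V_{i-1}\ge\theta^2\ell'_{i-1}/(2(1+\eta))$,

$$\sum_i\langle\bar V_{i-1},\Delta_i\rangle\ge\frac{\theta^2}{4(1+\eta)}\Big(\|\overline{\ell'}\|_2^2-\sum_i\|\overline{\Delta_i'}\|_2^2\Big).$$

The cubes have volume at least $cR^d/\sqrt b$. Hence the last sum is at most $Cnm\sqrt b/R^d=o(n^2/R^d)$.

The cubes have side $o(R)$, and only $o(n)$ mass has been removed. So $\overline{\ell'}/n$, rescaled by $r$, still converges weakly to $g^2$. Therefore

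$$\|\overline{\ell'}\|_2^2\ge2\langle\overline{\ell'},g_n^2\rangle-\sum_zg_n^4(z)=(1-o(1))\int g_n^4 .$$

Since $\int g_n^4\asymp n^2/R^d=O(b/\theta^2)$ and $\phi(u)\le u^2/4$, the proof is complete. □

## 5. The lower tail

The function $\lambda\mapsto\int\phi(\lambda g^2)$ has slope increasing from $0$ to $\|g\|_2^2/2$. Also $\int\log(1+\lambda g^2)\to\infty$ as $\lambda\to\infty$ if $g\neq0$. Thus for $y>0$, $\mathcal C_g(y)$ is finite exactly when $y<\|g\|_2^2/2$, and there it is jointly continuous in $(g,y)\in L^2\times\mathbb R$.

It follows that $\chi$ and $I_-(y)$ are finite, and that their infima can be restricted to $C_c^\infty$. They are positive because, by the inequalities used for (3.2), $\int\phi(g^2)\to0$ as $\mathcal E(g)\to0$ within the relevant class.

We also record a scaling relation. For $g_r=rg(\cdot/r)$,

$$\|g_r\|_2^2=r^{d+2}\|g\|_2^2,\qquad\mathcal E(g_r)=r^d\mathcal E(g),\qquad\mathcal C_{g_r}(r^{d+2}y)=r^d\mathcal C_g(y).\tag{5.1}$$

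**Lemma 5.1.** *$I_-$ is left-continuous on $(0,1/2)$.*

**Proof.** Fix $y$ and put $A=I_-(y)+2$. Suppose that $\mathcal E(g)\le A$, $y'\ge y/2$ and $\mathcal C_g(y')\le A$. The slope $\lambda=\mathcal C_g'(y')$ satisfies

$$y'=\int g^2\phi'(\lambda g^2),\qquad\mathcal C_g(y')=\int k(\lambda g^2),\qquad k(u)=u\phi'(u)-\phi(u).$$

The function $k$ increases to infinity, and $u\phi'(u)\le2(1+u)k(u)$. Let $B=\{g^2>\lambda^{-1/2}\}$, so that $|B|\le A/k(\sqrt\lambda)$. The Faber–Krahn inequality for $(|g|-\lambda^{-1/4})_+$ gives $\int_Bg^2\le CA|B|^{2/d}+2\lambda^{-1/2}|B|$. Hence

$$y/2\le CA|B|^{2/d}+\lambda^{-1/2}|B|+2A(1+\sqrt\lambda)/\lambda .$$

The right side tends to $0$ as $\lambda\to\infty$, so $\lambda\le C(y)$. Apply this slope bound to near-minimizers for $I_-(y')$. It gives $I_-(y)\le I_-(y')+C(y)(y-y')$ for $y'<y$ close to $y$. □

Two simple facts will be used for both tails. First,

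$$\mathcal E(g)+\Psi_g^*(x)\ge J_n(x)\qquad\text{if }\|g\|_2^2\le n.\tag{5.2}$$

For $d\le4$ this follows from $\phi(u)\le u^2/4$ and (1.4). For $d\ge5$ it follows from (5.1), since

$$\Psi_g^*(x)=\min_{0\le y\le x}\{(x-y)^2/(2v_n)+\mathcal C_g(y)\}.$$

Second, let $\mathcal S=\{\varepsilon,2\varepsilon,\dots,K\}$ with $K\ge t/\varepsilon$. If $\Psi$ is convex and nondecreasing with $\Psi(0)=0$, and $x'\le x$, then

$$\max_{s\in\mathcal S\cup\{0\}}\{s\theta x'-\Psi(s\theta)\}\ge\min\{tb,\ \Psi^*(x'-\varepsilon x)-\varepsilon b\}.\tag{5.3}$$

Indeed, if the value at $s=K$ is less than $tb$, then $\Psi(K\theta)/(K\theta)>x'-\varepsilon x$. The supremum defining $\Psi^*(x'-\varepsilon x)$ is then attained in $[0,K\theta]$, and rounding down to the grid loses at most $\varepsilon b$.

**Proof of Theorem 1.1.** Take $b=J_n(x)$ for (1.5) and $b=n^{d/(d+2)}$ for (1.6). In both cases $(x,b)$ is admissible. In the second, $\theta^2v_n=o(b)$.

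*Upper bound.* Apply Proposition 3.1 with $U=0$, a large $t$ and the above $\mathcal S$. The types of probability less than $e^{-tb}$ have total probability at most $e^{-tb+o(b)}$. For any other type, Chebyshev's inequality and Lemma 2.1(i) give

$$\log\mathbb P\{H_n\le-x,\ \tau\}\le-\mathcal E(g)-\max_{s\in\mathcal S\cup\{0\}}\{s\theta x-\Psi_g(s\theta)\}+o(b).$$

For (1.5), relations (5.2) and (5.3) bound this by $-J_n((1-\varepsilon)x)+\varepsilon b+o(b)$. For (1.6), drop the term $v_n$ and use (5.1) and (5.3) to get the bound $-bI_-((1-2\varepsilon)y)+\varepsilon b+o(b)$. Sum over types and let $\varepsilon\to0$, using Lemma 5.1.

*Lower bound.* Proposition 4.1 and Lemma 2.2 give

$$\log\mathbb P\{H_n\le-x\}\ge-\mathcal E(g_n)-\Psi^*((1+\varepsilon)x)-o(b)\tag{5.4}$$

whenever $\Psi(s\theta)\le\Psi_{g_n}(s\theta)+o(b)$ for each $s$ and the right side is $O(b)$. It remains to choose $g_n$.

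*Case $x\sim yn$.* Take a near-minimizer in $C_c^\infty$ for $I_-(y)$, and scale it as in (5.1) with $r^{d+2}=n$. Condition (a) holds. Use (5.4) with $\Psi(\lambda)=\int\phi(\lambda g_n^2)$, and let $\varepsilon\to0$.

*Case $x=o(n)$, $d\le4$.* Let $t_n\le b$ attain the minimum defining $J_n(x)$. Choose $g\in C_c^\infty$ with $\|g\|_2=1$ that attains (1.4) up to a factor $1-\varepsilon$. Take $T=n$ if $d\le3$ and $T=\sqrt{xn}$ if $d=4$. Choose $r$ so that $\mathcal E(g_n)=t_n+\varepsilon b$. Then

$$\tfrac12\int g_n^4\ge(1-\varepsilon)\kappa n^{2-d/2}t_n^{d/2}.$$

By (3.1), $\theta T/r^d=O(x/T)\to0$. So (b) or (c) applies, and we may take $\Psi(\lambda)=\frac12\lambda^2(v_n+\frac12\int g_n^4)$. The right side of (5.4) is at least $-(1+C\varepsilon)b$.

*Case $x=o(n)$, $d\ge5$.* Let $y_n$ attain the minimum defining $J_n(x)$, and use $\Psi=\Psi_{g_n}$. If $y_n=o(x)$, take $g_n=0$. If $y_n\asymp x$, then $b\asymp x^{d/(d+2)}$. Take a near-minimizer $g\in C_c^\infty$ for $\chi$, and scale it as in (5.1) with $r^{d+2}=y_n$. Then $T\asymp x$, so (b) holds, and

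$$\mathcal E(g_n)+\Psi_{g_n}^*((1+\varepsilon)x)\le(1+\varepsilon)^2\frac{(x-y_n)^2}{2v_n}+y_n^{d/(d+2)}\big(\mathcal E(g)+\mathcal C_g(1+\varepsilon)\big).$$

Let $\varepsilon\to0$ and optimize over $g$. □

## 6. The upper tail

We begin with the cost of charging a few sites.

**Lemma 6.1.** *For $d\ge3$ we have $0<\rho<\infty$. If $\sum_{k\ge1}p_k(z)\le\gamma$ for all $z$, as is the case for the simple and lazy simple walks, then $M(\rho)=1+1/\gamma$.*

*For $d\ge2$, $x$ as in Theorem 1.2 and $y\asymp x$, there are integers $T=o(n)$ with*

$$\log\mathbb P\{H_T\ge y\}\ge-(1+o(1))\rho_n\sqrt{2y}.\tag{6.1}$$

**Proof.** Let $d\ge3$. By the Dirichlet principle, $\inf\{\mathcal D(h):h(0)=1\}=1/(1+\gamma)$. Since $1-1/M(s)\le Cs^2$, this gives $\rho>0$. Taking $f$ supported at $0$ gives $M(\rho)\le1+1/\gamma$.

Suppose that (1.7) fails for $f,h$. Consider the symmetric kernel $M(f)^{1/2}PM(f)^{1/2}$ on a finite irreducible set containing $0$ and the support of $h$. Testing it against $M(f)^{-1/2}h$ shows that its top eigenvalue exceeds $1$. Therefore the sequence

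$$u_k=\mathbb E\Big[\prod_{j=1}^kM(f(S_j));\ S_k=0\Big]$$

is unbounded.

By symmetry of the charges, $M(\sqrt s)$ is a power series with nonnegative coefficients. Hence $\sum_z(M(f(z))-1)\le M(\|f\|_2)-1$. Under the extra hypothesis of the lemma, expanding the product gives

$$u_k\le\sum_{i\ge0}\big[\gamma(M(\|f\|_2)-1)\big]^i .$$

Thus $M(\|f\|_2)\ge1+1/\gamma$, which proves the formula for $\rho$. For the simple and lazy simple walks the hypothesis follows from the maximum principle for the Green function.

For a general walk, take $f$ violating (1.7) with $\|f\|_2\le\rho+\varepsilon$. Let $\xi$ be the sum of $\omega_jf(S_j)$ up to the first return to $0$. The sequence $u_k$ is the renewal sequence of these weighted excursions, so $\mathbb E[e^\xi;\text{ return occurs}]>1$. Hence $\mathbb E[e^\xi;E]>1$ for some $K$, where $E$ is the event that the return occurs by time $K$ and all charges on the excursion are at most $K$ in absolute value.

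Since $\mathbb P(E)<1$, there is $s\in(0,1)$ with $\mathbb E[e^{s\xi};E]=1$. By convexity, $\xi$ has positive mean under this tilted law. Apply the law of large numbers under the tilt to a suitable number $O(\sqrt y)$ of excursions. With probability at least $\frac12\exp\{-(1+3\varepsilon)\|f\|_2\sqrt{2y}\}$, they all satisfy $E$ and their $\xi$'s sum to at least $(1+\varepsilon)\|f\|_2\sqrt{2y}$.

At their final time $T=O(\sqrt y)$, the Cauchy–Schwarz inequality gives $H_T\ge(1+\varepsilon)^2y-K^2T/2\ge y$. Fixing the most likely value of $T$ costs a factor $O(\sqrt y)$. Letting $\varepsilon\to0$ slowly proves (6.1).

Now let $d=2$. Put $\Xi=n/\sqrt x$, $k=\lfloor\Xi/\log\Xi\rfloor$ and $l=\lceil\sqrt{2y}/\rho_n\rceil$. Then $kl=o(n)$ and $G_k\sim2/\rho_n^2$. By the last exit decomposition, the probability of no return to $0$ by time $k$ is at most $1/G_k$. So for some $T\le kl$,

$$\mathbb P\{l(T,0)=l\}\ge n^{-1}(1-1/G_k)^l .$$

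By Lemma 2.1(iii) and (iv), $\log\mathbb P\{H_T\ge y\}\ge-(1+o(1))(l\rho_n^2/2+y/l)$. This is (6.1). □

In the next two lemmas, $b\asymp\min(J_n(x),\rho_n\sqrt x)$ if $d\ge2$. If $d=1$, we assume $x=o(n)$ and take $b=J_n(x)$. The pair $(x,b)$ is admissible. Along a subsequence one of the following holds.

- **(A)** $d=1$, or $b=o(\rho_n\sqrt x)$. Then $x=o(n)$ and $\theta bG_{R^2}\to0$. For $d=1$ the latter quantity has order $x/n$.
- **(B)** $d\ge2$ and $b\asymp\rho_n\sqrt x$. Then $b\ge cn^{1/3}$. If $d=2$, we also have $\log L^2\sim\log R^2\sim\log(n/\sqrt x)$ and $\theta R^2=n/x=O(\log R)$.

**Lemma 6.2.** *There is $\eta\to0$ such that, outside a negligible event, the set $\Lambda=\{z:\theta l(n,z)>\eta\}$ satisfies*

$$|\Lambda|\log L=o(b),\qquad\theta\sum_{z\in\Lambda}l(n,z)=o(b).$$

*In case (A), $\Lambda$ is empty outside a negligible event.*

**Proof.** It suffices to treat each fixed $\eta$. In case (A), Lemma 2.3 gives

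$$\mathbb P\{\Lambda\ne\emptyset\}\le n\exp\{Cb-c\eta/(\theta G_{R^2})\}.$$

This is negligible. The factor $n$ matters only if $b\le\log n$, and then $\theta G_n\le C(bG_n/n)^{1/2}$ is polynomially small.

In case (B), let $k=\lceil b/\log^2L\rceil$. There are $e^{o(b)}$ subsets of $\mathbb T$ with at most $k$ points. For the indicator of such a set, Lemma 2.3 applies on the time horizon $R^2$ with

$$a=C\sum_{j\le R^2}\min(1,kj^{-d/2}).$$

For $d\ge3$ we have $a\le Ck^{2/d}$, $k\to\infty$ and $1/\theta\asymp b$. For $d=2$ we have $R^2/k=O(\log^4R)$, so $a\le Ck\log\log R$, while $1/\theta\asymp b\log R$. In both cases $k/(\theta a)\gg b$.

So, outside a negligible event, each such set has occupation time less than $k\eta/\theta$. This forces $|\Lambda|<k$, and then $\theta\sum_\Lambda l(n,z)\le k\eta$. □

**Lemma 6.3.** *In case (B), if $f:\mathbb T\to\mathbb R$ and $\|f\|_2\le(1-\varepsilon)\rho_n$, then $U=\log M(f)$ is subcritical.*

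**Proof.** Put $w=1-e^{-U}$, so that $\|w\|_1\le C\rho_n^2$. The Cauchy–Schwarz inequality in Fourier space gives

$$\|h_0\|_\infty^2\le\big(\mathcal D(h)+R^{-2}\|h\|_2^2\big)\,L^{-d}\sum_{|\xi|\le\zeta}\frac1{c|\xi|^2+R^{-2}} .$$

The last normalized sum is $o(1)$ for $d\ge3$, and $O(\log(2+\zeta R))=O(\log\log R)$ for $d=2$. Thus $\sum wh_0^2$ is absorbed by the error term in (3.3). Since $h^2\le(1+\alpha)h_1^2+(1+1/\alpha)h_0^2$ for any $\alpha>0$, it suffices to prove (3.3) with $h_1$ on the left. We have

$$\|h_1\|_\infty^2\le\mathcal D(h_1)\,L^{-d}\sum_{\xi\ne0}\frac1{1-\hat p(\xi)}.\tag{6.2}$$

For $d=2$ this normalized sum is asymptotic to $\log L/(\pi\sqrt{\det\Gamma})\sim2/\rho_n^2$. As $\|w\|_1\le(1+o(1))\|f\|_2^2/2$, the claim follows.

For $d\ge3$ the normalized sum in (6.2) is bounded. Choose a fundamental cube whose boundary layer of width $\sqrt\delta L$ has $w$-mass $O(\sqrt\delta)$. Let $\psi$ be the corresponding cutoff, and regard $\psi h_1$ as a function on $\mathbb Z^d$. Then

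$$\sum wh_1^2\le\sum w(\psi h_1)^2+o(1)\mathcal D(h_1).$$

Because the steps have finite variance,

$$\mathcal D_{\mathbb Z^d}(\psi h_1)^{1/2}\le\mathcal D(h_1)^{1/2}+C\sqrt\delta\,R^{-1}\|h\|_2 .$$

Finally, convexity of $\log M$ gives $w\le(1-\varepsilon')\big(1-1/M(f/(1-\varepsilon/2))\big)$ for some $\varepsilon'>0$. Apply (1.7) to $\psi h_1$ and the restriction of $f/(1-\varepsilon/2)$ to the cube. □

**Proof of Theorem 1.2.**

*Case $d\ge2$, or $d=1$ and $x=o(n)$.* Let $b$ be the asserted rate, that is, the minimum in (1.8), or $J_n(x)$ if $d=1$.

For the upper bound, discard the negligible event of Lemma 6.2. Let $H'$ be the energy outside $\Lambda$. Given the walk, $H'$ is independent of $\|q\|_\Lambda^2=\sum_\Lambda q^2$, and $H_n\le H'+\|q\|_\Lambda^2/2$. By Lemma 2.1(ii),

$$\log\mathbb E^\omega e^{s\theta H'}\le(1+o(1))\Phi(s\theta).\tag{6.3}$$

In case (A) we have $H_n=H'$ and $b\sim J_n(x)$, so the proof of the upper bound in (1.5) applies unchanged.

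In case (B), let $1/\varepsilon$ be an integer. If $H_n\ge x$, there is $y\in\{0,\varepsilon x,\dots,x\}$ such that $\|q\|_\Lambda^2\ge2y$ and, unless $y=x$, $H'\ge x-y-\varepsilon x$.

Take an $\varepsilon$-net of the unit sphere of $\mathbb R^{|\Lambda|}$ with at most $(3/\varepsilon)^{|\Lambda|}$ points, and multiply it by $(1-\varepsilon)\rho_n$. For one of the resulting functions $f$ on $\Lambda$ we have $\langle f,q\rangle\ge(1-\varepsilon)^2\rho_n\|q\|_\Lambda$. Project $f$ onto $\mathbb T$ by taking the maximum of $|f|$ over each fiber. This does not increase its $\ell^2$ norm. Chebyshev's inequality gives

$$\mathbb P^\omega\{\|q\|_\Lambda^2\ge2y\}\le e^{-(1-\varepsilon)^2\rho_n\sqrt{2y}}\sum_Ue^{\langle U,\ell\rangle}.$$

By Lemmas 6.2 and 6.3, the sum can be taken over a deterministic family of $e^{o(b)}$ subcritical functions.

Now apply Proposition 3.1 to each pair $(\tau,U)$, with $t=2$ and the grid $\mathcal S$ of (5.3). The pairs with $Z<e^{-2b}$ contribute at most $e^{-2b+o(b)}$. For the others use (6.3), (5.3) and (5.2). We obtain

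$$-\log\mathbb P\{H_n\ge x\}\ge\min_{0\le y\le x}\Big\{(1-\varepsilon)^2\rho_n\sqrt{2y}+J_n\big((x-y-2\varepsilon x)_+\big)\Big\}-\varepsilon b-o(b).$$

The right side is at least $(1-C\varepsilon)b$, which proves the upper bound.

For the lower bound, suppose first that $d=1$ or $J_n(x)=O(\rho_n\sqrt x)$. Then $x=o(n)$, and Lemma 6.2 applies at speed $J_n(x)$. So the second part of Lemma 2.2 can be used in the proof of the lower bound in (1.5). This gives

$$\log\mathbb P\{H_n\ge x\}\ge-(1+o(1))J_n(x).\tag{6.4}$$

Next we use the sign change from [7, Lemma 4.1]. Reversing all charges after time $T$ preserves the energies of the two parts of the polymer and reverses their mutual energy. Hence

$$\mathbb P\{H_n\ge x\}\ge\tfrac12\,\mathbb P\{H_T\ge y\}\,\mathbb P\{H_{n-T}\ge x-y\}.\tag{6.5}$$

Let $y_n$ attain the minimum in (1.8), and assume that $y_n/x\to a$. If $a<1$, then $J_n(x)=O(\rho_n\sqrt x)$. For $a=0$, use (6.4). For $0<a<1$, insert (6.1) and (6.4) into (6.5) with $y=y_n$, noting that $J_{n-T}\sim J_n$. For $a=1$, use (6.5) with $y=x$, together with (6.1) and Lemma 2.1(iii).

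*Case $d=1$, $n/x\to\beta$.* Take $b=(x^2/n)^{1/3}$. The pair $(x,b)$ is admissible, and

$$b\ge cn^{1/3},\qquad\theta=1/(bR),\qquad R=\theta n=(\beta+o(1))b .$$

We need two preliminary facts. First, for any $r=o(R)$, outside a negligible event,

$$\theta\max_{|z-z'|\le r}|\ell(z)-\ell(z')|=o(1).\tag{6.6}$$

To see this, take $W=R^{-1}(1_{\{z\}}-1_{\{z'\}})$ and the time horizon $R^2$. By (2.3), the first factor in (2.4) is bounded. The second is at most $CR^{-1}(1+\sum_{j\le R^2}\min(j^{-1/2},r/j))=o(1)$. So Lemma 2.3 applies with $a\to0$, and a union bound over $z,z'$ gives (6.6).

Second, put $K=\theta^{-1}R^{-1/4}$. Uniformly for bounded $s\ge0$, bounded $\theta l$, and $s\theta l$ at most a constant less than $1$,

$$\log\mathbb E\big[e^{s\theta X_l};|\Omega_l|\le K\big]\le(1+o(1))\phi(-s\theta l),\tag{6.7}$$

with asymptotic equality if $s\theta l$ is bounded away from $0$. When $s\theta l\to0$, this follows from Lemma 2.1(ii). Otherwise $\sqrt l\ll K\ll l$, and $\mathbb P\{|\Omega_l|\ge u\}\le2e^{-(1-o(1))u^2/(2l)}$ for $u\le K$. This gives uniform integrability, and the central limit theorem yields (6.7). The truncation is harmless: if $\theta\max_zl(n,z)=O(1)$, then

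$$\mathbb P^\omega\{\max_z|q(z)|>K\}\le2ne^{-cb\sqrt R}.$$

For the upper bound, restrict to (6.6) with $r=\delta R$. Define types by the values of $\ell$ on a grid of $O(\delta^{-2})$ points with spacing at most $\delta R$. There are $e^{o(b)}$ types. For a type $\tau$ of probability at least $e^{-tb}$, use Step 2 of the proof of Proposition 3.1 with $U=0$, and the polynomial $\tilde g$ of Step 3. Then

$$\theta\|\ell-\mu\|_\infty=o(1)\ \text{ on }\tau,\qquad\theta\|h_1\|_\infty^2\le C\theta b/\zeta=o(1),\qquad\theta\min\tilde g^2\le C\theta n/L=o(1).$$

Cut the circle at a minimum of $|\tilde g|$ and subtract this minimum from $|\tilde g|$. Rescale space by $R$ and multiply by $(1-o(1))\sqrt\theta$. We obtain $g$ with $\|g\|_2\le1$ and $\|g\|_\infty=O(1)$ such that

$$\mathbb P(\tau)\le e^{-b\mathcal E(g)+o(b)},\qquad\theta\ell(\lfloor Ru\rfloor)\le g^2(u)+o(1)\quad\text{on }\tau,\text{ for }u\text{ in one period}.$$

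Let $s<\|g\|_\infty^{-2}$ with $s\le A$, and put $s'=(1-\varepsilon)s$. The function $u\mapsto\phi(-u)$ is superadditive and is $O(u^2)$ at zero. Therefore

$$\sum_z\phi(-s'\theta l(n,z))\le\sum_{\mathbb T}\phi(-s'\theta\ell)\le\beta b\int\phi(-sg^2)+o(b).$$

By (6.7),

$$\log\mathbb P^\omega\{H_n\ge x,\ \max|q|\le K\}\le-b\Big(s-\beta\int\phi(-sg^2)-\varepsilon A-o(1)\Big).$$

The restriction $s\le A$ causes no loss for large $A$. Indeed, if $\|g\|_\infty^{-2}>A$, then $s=\sqrt A$ makes $s-\beta\int\phi(-sg^2)\ge\sqrt A-C\beta>t$. Sum over types and let $\varepsilon\to0$, with $t>I_+(\beta)$. This proves the upper bound in (1.9).

For the lower bound, take $g\in C_c^\infty$ with $\|g\|_2=1$, and apply Lemma 4.1 with $T=n$ and $r=R$. In view of (6.6), with probability at least $e^{-b\mathcal E(g)-o(b)}$ we have $\theta l(n,z)=g^2(z/R)+o(1)$ uniformly in $z$.

If $\beta=0$, apply Lemma 2.1(iv) at a most visited site and Lemma 2.1(iii) elsewhere. The charges then cost at most $(1+o(1))b\|g\|_\infty^{-2}$.

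If $\beta>0$, let $\varepsilon$ be a small regular value of $g^2$. Condition the sites with $g^2(z/R)>\varepsilon$ on $|q(z)|\le K$. By (6.7), the logarithmic moment generating function of their energy at $s\theta$, divided by $b$, converges to

$$\psi(s)=\beta\int_{\{g^2>\varepsilon\}}\phi(-sg^2),\qquad0<s<\|g\|_\infty^{-2}.$$

Because $g$ is smooth, $\psi'$ increases from $0$ to $\infty$. Tilt as in Lemma 2.2, and use Lemma 2.1(iii) for the other sites. The charges cost at most $b\sup_s\{s-\psi(s)\}+o(b)$.

Any nonzero $g$ with $\|g\|_2\le1$ is a uniform limit of functions $g_k\in C_c^\infty$ with $\|g_k\|_2=1$ and $\mathcal E(g_k)\to\mathcal E(g)$: put the missing mass in a distant flat bump. By Fatou's lemma, the charge cost is upper semicontinuous along such a sequence as $\varepsilon\to0$. This proves (1.9).

Finally, the sharp inequality $\|g\|_\infty^2\le\|g\|_2\|g'\|_2$ shows that $I_+(\beta)>0$ and that

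$$I_+(0)=\min_{a>0}\{\sigma^2a^2/2+1/a\}=\tfrac32\sigma^{2/3}.\qquad\square$$

**Proof of Theorem 1.3.** Sufficiency follows from Theorems 1.1 and 1.2 and the asymptotics stated after them. For $d=1$, note that $(nb_n)^{3/4}=o(n)$ exactly when $b_n=o(n^{1/3})$, and that (1.10) reads $J_n(x)\sim\frac12\sigma^{2/3}(3x)^{4/3}/n$.

Conversely, suppose that the formula holds for every $\lambda$, while along a subsequence $b_n$ is at least a constant times the threshold in the table. The corresponding asymptotic equivalence then also holds with $\lambda=\lambda_n\to\infty$ sufficiently slowly. The resulting level $x_n$ is $o(n^2)$ and is of larger order than the relevant crossover scale.

For the upper tail, Theorem 1.2 gives an exponent of smaller order than the one predicted, a contradiction. For the lower tail, Theorem 1.1 does the same if $x_n=o(n)$. If this cannot be arranged, we may assume that $x_n/n\to\infty$. Then

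$$\mathbb P\{H_n\le-x_n\}\le\mathbb P\Big\{\sum_{j\le n}\omega_j^2\ge2x_n\Big\}\le e^{-cx_n},$$

whereas the predicted exponent is $o(n)$ for slowly growing $\lambda_n$. This is again a contradiction. □
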